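\documentclass[10pt,numbers]{elsarticle}
\usepackage{amssymb,amsmath}
\usepackage[left=35mm,right=35mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newdefinition{rmk}{Remark}
\newdefinition{defi}{Definition}
\newproof{prf}{Proof}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_2}
\newcommand*{\QED}{\hfill\ensuremath{\square}}

\begin{document}

\begin{frontmatter}

\title{Compressing S-boxes within a Constant of Nyberg's Differential Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nyberg showed that an $(n,n-k)$-function with $0<k<n/2$ has differential uniformity at least $2^k+2$, and projections of APN functions give $2^{k+1}$. It has been an open problem how closely the lower bound can be approached when $k$ is much smaller than $n/2$.

\noindent We show that it is tight up to an additive constant when $n/k$ is a fixed even integer or equals $3$. For every even $s\geq4$ and every $k$, we give an explicit balanced $(sk,sk-k)$-function with differential uniformity at most $2^k+3^s$. For $s=3$ and $s=4$ we obtain $2^k+12$.

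\noindent We also prove that differential uniformity below $2^{k+1}$ occurs with $k=\log_2n-\log_2\log_2n+O(1)$. The case of fixed $k\geq2$ and unbounded $n$ remains open.
\end{abstract}

\begin{keyword}
S-box \sep differential uniformity \sep Nyberg's bound \sep Gold function \sep maximal arc
\MSC 94A60 \sep 11T71 \sep 14G50
\end{keyword}

\end{frontmatter}

\section{Introduction}

The S-boxes of a Feistel cipher need not be invertible, and they may have fewer outputs than inputs. Those of DES map six bits to four. The resistance of such an S-box to differential cryptanalysis \cite{BS} is measured by its differential uniformity, so one would like to know the least differential uniformity $\Delta(n,m)$ of a function from $\F_2^n$ to $\F_2^m$. Throughout, $k=n-m\geq 1$.

Averaging gives $\Delta(n,m)\geq2^k$. Nyberg \cite{Nyb91} proved that equality holds if and only if $n$ is even and $m\leq n/2$. All entries of a difference table are even, so
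\begin{equation}\label{eq:nyberg}
2^k+2\leq\Delta(n,m)\leq2^{k+1}\qquad\text{for } n/2<m<n.
\end{equation}
The upper bound comes from deleting $k$ output bits of an almost perfect nonlinear (APN) function. The two bounds agree only for $k=1$, a case studied by Carlet and Alsalami \cite{CA}. Where $\Delta(n,m)$ lies between them is an open problem. In particular, it has been asked whether $\Delta(n,m)<2^{k+1}$ is possible with $k\geq2$ much smaller than $n/2$, the extreme case being that of differentially $6$-uniform $(n,n-2)$-functions; see \cite{CarOpen,CCQ}.

Carlet, Chen and Qu \cite{CCQ} studied functions of the form $\phi(z)x^{-1}$. They showed that the lower bound in (\ref{eq:nyberg}) is attained when $n=2k+1$. For $n=2k+2$ and $k\geq6$ they obtained $\frac{31}{16}2^k+2$. Niu, Chen, Qu and Li \cite{NCQL} refined their method, found further families with differential uniformity below $2^{k+1}$, and improved the case $n=2k+2$.

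There is also a simple non-constructive bound. For a random function, each entry of the difference table is twice a binomial variable of mean $2^{k-1}$, and Chernoff's inequality gives
\begin{equation}\label{eq:random}
\Delta(n,m)\leq2^k+O\big(\sqrt{n2^k}+n\big).
\end{equation}
When $k$ is proportional to $n$, this error term is exponential in $n$. As far as we know, no family with $k\to\infty$ and $n\geq2k+2$ was known to have a bounded error term.

Here we construct such families, with $m/n$ as close to $1$ as desired. We prove that
\[
\Delta(sk,sk-k)\leq 2^k+3^s\quad(s\geq4\text{ even}),\qquad \Delta(3k,2k),\ \Delta(4k,3k)\leq2^k+12 .
\]
Hence on no range $n/2<m\leq\alpha n$ with $\alpha<1$ can Nyberg's bound be raised by a term that tends to infinity with $n$. The functions are explicit, and their differential uniformity is below $2^{k+1}$ already for $k$ of order $\sqrt n$. A non-explicit variant reaches $k=\log_2n-\log_2\log_2n+O(1)$. We do not determine the best additive constant, and we do not settle the case of fixed $k$.

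As in \cite{CA,CCQ}, our functions are concatenations of $2^k$ functions on $m$ bits, which we call slices. We choose all slices but one so that together they contribute at most $2^k$ to each entry of the difference table. The natural formula degenerates on the remaining slice, so we replace that slice by another function. This device goes back to Dobbertin's construction of balanced Boolean functions \cite{Dob}. The cost of the replacement is bounded by counting the solutions of a small polynomial system.

Section \ref{sec:pre} fixes notation and collects the tools. Section \ref{sec:even} treats even $n/k$, using multiples of a Gold function by the elements of a subfield. Section \ref{sec:three} treats $n=3k$, using an elliptic quadric, and summarizes the results. Section \ref{sec:con} lists the questions that remain.

\section{Preliminaries}\label{sec:pre}

We write $r=2^k$ and identify $\F_2^k$ with the field $\F_r$. The algebraic closure of $\F_2$ is $\Fb$. As usual, $0^{-1}=0$ when $x^{-1}$ is regarded as a function on a finite field.

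\begin{defi}[\cite{Nyb93}]
Let $F:\F_2^n\to\F_2^m$ be an $(n,m)$-function, and put
\[
\delta_F(a,b)=|\{x:F(x+a)+F(x)=b\}|.
\]
The \emph{differential uniformity} of $F$ is $\delta_F=\max_{a\neq0,\,b}\delta_F(a,b)$. The function is \emph{balanced} if every element of $\F_2^m$ has $2^{n-m}$ preimages.
\end{defi}

Composing with linear bijections does not change $\delta_F$. Composing on the left with a linear surjection whose kernel has $2^j$ elements multiplies $\delta_F$ by at most $2^j$.

\begin{lem}[\cite{Nyb93}]\label{lem:inv}
The permutation $x\mapsto x^{-1}$ of $\F_{2^m}$ has differential uniformity at most $4$.
\end{lem}

We also need the following form of B\'ezout's theorem.

\begin{lem}[{\cite[Example 8.4.2]{Ful}}]\label{lem:bez}
Let $V_1,\dots,V_t$ be subvarieties of a projective space over an algebraically closed field. Then $V_1\cap\dots\cap V_t$ has at most $\prod_i\deg V_i$ irreducible components.
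\end{lem}

The Segre variety $\mathbb P^1\times\mathbb P^1\times\mathbb P^1\subset\mathbb P^7$ has degree $6$, and a nonzero polynomial of degree at most $1$ in each of three variables defines a hyperplane section of it. This gives the next corollary.

\begin{cor}\label{cor:six}
If three nonzero polynomials in $\Fb[X_0,X_1,X_2]$, of degree at most $1$ in each variable, have finitely many common zeros in $\Fb^3$, then they have at most $6$.
\end{cor}

Now let $V$ be an $m$-dimensional space over $\F_2$, and let $F:V\times\F_r\to V$. The \emph{slices} of $F$ are the functions $F_z=F(\cdot,z)$. For $a,b\in V$ and $w\in\F_r$ put
\[
M(a,w,b)=|\{(x,z): z\notin\{0,w\},\ F_{z+w}(x+a)+F_z(x)=b\}|.
\]
This counts the solutions that do not involve the slice $F_0$. The interaction of $F_0$ with the other slices is measured by
\[
\mu=\max_{a,b\in V,\ w\neq0}|\{x:F_w(x+a)+F_0(x)=b\}|.
\]

\begin{lem}\label{lem:slice}
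For $a\neq0$ we have $\delta_F((a,0),b)\leq M(a,0,b)+\delta_{F_0}$. For $w\neq0$ and any $a$ we have $\delta_F((a,w),b)\leq M(a,w,b)+2\mu$.
\end{lem}

\begin{prf}
We count the solutions with $z\in\{0,w\}$. If $w=0$, there are $\delta_{F_0}(a,b)$ of them. If $w\neq0$, at most $\mu$ solutions have $z=0$, and the map $(x,z)\mapsto(x+a,z+w)$ matches them with the solutions that have $z=w$.\QED
\end{prf}

\section{Functions with $n/k$ Even}\label{sec:even}

In this section $n=sk$ with $s\geq4$ even. Put $d=s-1$ and $q=r^d=2^m$. Since $d$ is odd, $q-1\equiv-2\pmod{r+1}$. Hence $\gcd(r+1,q-1)=1$, and the Gold function
\[
Q(x)=x^{r+1}
\]
permutes $\F_q$. For $G:\F_q\to\F_q$ define the $(n,m)$-function $F^G:\F_q\times\F_r\to\F_q$ by
\begin{equation}\label{eq:FG}
F^G(x,z)=\begin{cases} zQ(x), & z\neq0,\\ G(x), & z=0.\end{cases}
\end{equation}
If $G$ is a permutation, then so is every slice, and $F^G$ is balanced. For this function $\mu=\mu(G)$ is the largest number of solutions $x\in\F_q$ of an equation
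\begin{equation}\label{eq:cross}
w(x+a)^{r+1}+G(x)=b,\qquad a,b\in\F_q,\ w\in\F_r^*.
\end{equation}

In Section \ref{sub:main} we compute $M$. In Section \ref{sub:expl} we bound $\mu(G)$ for explicit $G$, and in Section \ref{sub:rand} we do so for random $G$.

\subsection{The nonzero slices}\label{sub:main}

A single slice $zQ$ is differentially $r$-uniform \cite{Nyb93}. The point of the next lemma is that all $r-1$ nonzero slices together are no worse.

\begin{lem}\label{lem:main}
For the function (\ref{eq:FG}), $M(a,w,b)=r-2$ if $w\neq0$, and $M(a,0,b)\leq r$ if $a\neq0$.
\end{lem}

\begin{prf}
\noindent(I) The case $w\neq0$. Fix $z\notin\{0,w\}$ and put $z'=z+w$. For $t\in\F_r$ we have
\[
Q(u+ta)=Q(u)+t(au^r+a^ru)+t^2Q(a).
\]
Substitute $x=u+(z'/w)a$, so that $x+a=u+(z/w)a$. The two middle terms cancel, and we obtain
\[
z'Q(x+a)+zQ(x)=wQ(u)+\frac{zz'}{w}Q(a).
\]
The right side is a permutation of $\F_q$ in the variable $u$. So each of the $r-2$ values of $z$ contributes exactly one solution.

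\noindent(II) The case $w=0$, $a\neq0$. Fix $z\neq0$ and put $x=at$ with $t\in\F_q$. The equation $zQ(x+a)+zQ(x)=b$ becomes
\[
t^r+t+1=\frac{b}{zQ(a)}.
\]
It has at most $r$ solutions. Let $T$ be the trace from $\F_q$ to $\F_r$. Then $T(t^r+t)=0$, and $T(1)=1$ because $d$ is odd. So a solution exists only if $z=T(b/Q(a))$, and at most one value of $z$ contributes.\QED
\end{prf}

Lemmas \ref{lem:slice} and \ref{lem:main} reduce the problem to the choice of $G$.

\begin{cor}\label{cor:red}
For every $G$ we have $\delta_{F^G}\leq2^k+\max\{\delta_G,\ 2\mu(G)-2\}$.
\end{cor}

\subsection{Explicit choices of the zero slice}\label{sub:expl}

Equation (\ref{eq:cross}) has degree larger than $r$, so its degree gives no useful bound. We therefore treat the conjugates of $x$ over $\F_r$ as separate unknowns.

\begin{lem}\label{lem:gen}
If $G(x)=x^{-2}$, then $\mu(G)\leq3^d+3$.
\end{lem}

\begin{prf}
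A solution $x\notin\{0,a\}$ of (\ref{eq:cross}) satisfies $x^r=R(x)$, where
\[
R(X)=a^r+\frac{bX^2+1}{wX^2(X+a)}.
\]
The numerator $bX^2+1$ is prime to $X$, so the factor $X^2$ does not cancel. Hence the rational function $R$ has degree $e\in\{2,3\}$.

Let $R_i$ be obtained from $R$ by raising its coefficients to the power $r^i$. Then $R_i$ has degree $e$, and $x^{r^{i+1}}=R_i(x^{r^i})$. Since $x^{r^d}=x$, the element $x$ is a fixed point of
\[
S=R_{d-1}\circ\dots\circ R_1\circ R_0 .
\]
The degree of $S$ is $e^d>1$, so $S$ is not the identity and has at most $e^d+1$ fixed points. Allowing for $x=0$ and $x=a$ gives the bound.\QED
\end{prf}

\begin{thm}\label{thm:gen}
Let $k\geq1$, let $s\geq4$ be even, and let $G(x)=x^{-2}$. Then $F^G$ is a balanced $(sk,sk-k)$-function, and $\delta_{F^G}\leq2^k+3^s$.
\end{thm}

\begin{prf}
Squaring is a linear bijection, so $G$ is a permutation with $\delta_G\leq4$ by Lemma \ref{lem:inv}. By Lemma \ref{lem:gen}, $2\mu(G)-2\leq2\cdot3^d+4\leq3^s$. Now apply Corollary \ref{cor:red}.\QED
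\end{prf}

\begin{rmk}
The bound is smaller than $2^{k+1}$ as soon as $k^2>n\log_23$. The proof needs the exponent $-2$ rather than $-1$. For $G(x)=x^{-1}$ and $ab=1$, the function $R$ has degree $1$, and the argument no longer rules out that $S$ is the identity.
\end{rmk}

For $s=4$ a twisted inverse gives a much smaller constant.

\begin{lem}\label{lem:four}
Let $d=3$, let $\theta\in\F_q\setminus\F_r$, and let $G(x)=(\theta x^{-1})^{r^2}$. Then $\mu(G)\leq7$.
\end{lem}

\begin{prf}
Raise (\ref{eq:cross}) to the power $r$, put $X=x+a$, and write $b$ for $b^r$. Every solution with $x\neq0$ then satisfies
\[
(X+a)(wX^rX^{r^2}+b)=\theta .
\]
Put $a_i=a^{r^i}$, $b_i=b^{r^i}$ and $\theta_i=\theta^{r^i}$. The triple $(X,X^r,X^{r^2})$ solves the system
\begin{equation}\label{eq:sys}
(X_i+a_i)(wX_{i+1}X_{i+2}+b_i)=\theta_i,\qquad i\in\mathbb Z/3\mathbb Z.
\end{equation}
By Corollary \ref{cor:six}, it suffices to show that (\ref{eq:sys}) has finitely many solutions over $\Fb$.

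Suppose not. Then the solution set contains an irreducible curve. Regard the $X_i$ as elements of its function field; they are not all constant. For a nonconstant function $f$, let $\deg f$ be its number of poles, counted with multiplicity. Put $\nu=wX_0X_1X_2$. We have $X_i+a_i\neq0$ because $\theta_i\neq0$. Multiplying (\ref{eq:sys}) by $X_i/(X_i+a_i)$ gives
\[
\nu=\varphi_i(X_i),\qquad\text{where }\ \varphi_i(Y)=b_iY+\frac{\theta_iY}{Y+a_i}.
\]

If $a=b=0$, then $\theta_0=\nu=\theta_1$, which contradicts $\theta\notin\F_r$.

Otherwise the three functions $\varphi_i$ have the same degree $e\in\{1,2\}$. Their poles are simple, and lie at $\infty$ (if $b\neq0$) and at $a_i$ (if $a\neq0$). Some $X_i$ is nonconstant. Hence $\nu$ and all the $X_i$ are nonconstant, and
\[
\deg X_i=(\deg\nu)/e .
\]
Let $P$ be a pole of $\nu$, of order $h$. For each $i$, either $b\neq0$ and $X_i$ has a pole of order $h$ at $P$, or $X_i(P)=a_i\neq0$. Since $\nu=wX_0X_1X_2$, exactly one $X_i$ has a pole at $P$. In particular $b\neq0$, so every pole of an $X_i$ is a pole of $\nu$. Therefore
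\[
\deg\nu=\deg X_0+\deg X_1+\deg X_2=(3\deg\nu)/e .
\]
This forces $e=3$, a contradiction.\QED
\end{prf}

\begin{thm}\label{thm:four}
Let $k\geq1$ and $s=4$, and let $G$ be as in Lemma \ref{lem:four}. Then $F^G$ is a balanced $(4k,3k)$-function, and $\delta_{F^G}\leq2^k+12$.
\end{thm}

\begin{prf}
The function $G$ is the inverse function followed by a linear bijection. So it is a permutation with $\delta_G\leq4$. Now apply Corollary \ref{cor:red} and Lemma \ref{lem:four}.\QED
\end{prf}

\subsection{Small values of $k$}\label{sub:rand}

When $s$ is large, a random zero slice does better than $x^{-2}$.

\begin{lem}\label{lem:rand}
Let $L$ be a positive integer with $L!\geq q^2r$. Then some permutation $G$ of $\F_q$ has $\mu(G)\leq L-1$ and $\delta_G\leq2L-2$.
\end{lem}

\begin{prf}
Let $G$ be a uniformly random permutation. We bound the probabilities of two kinds of bad event.

Fix $a$, $b$ and $w\neq0$. If (\ref{eq:cross}) has at least $L$ solutions, then $L\leq q$ and $G$ agrees with a prescribed function at $L$ points. This has probability at most
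\[
\binom qL\prod_{j=0}^{L-1}\frac1{q-j}=\frac1{L!}.
\]

Fix $a\neq0$ and $b$. If $\delta_G(a,b)\geq2L$, then $L\leq q/2$, and $G(x)+G(x+a)=b$ holds on $L$ of the $q/2$ pairs $\{x,x+a\}$. Given the values of $G$ on $j$ pairs and on one point of a further pair, its value on the other point is uniform among $q-2j-1$ elements. So the probability is at most
\[
\binom{q/2}{L}\prod_{j=0}^{L-1}\frac1{q-2j-1}=\frac1{L!}\prod_{j=0}^{L-1}\frac{q/2-j}{q-2j-1}\leq\frac1{L!}.
\]

There are $q^2(r-1)+q(q-1)<q^2r$ bad events, so some $G$ avoids them all. Since $\delta_G$ is even, this $G$ has the required properties.\QED
\end{prf}

\begin{thm}\label{thm:rand}
Let $n=sk$ with $s\geq4$ even, and let $L!\geq2^{2n-k}$. Then there is a balanced $(n,n-k)$-function $F$ with $\delta_F\leq2^k+2L-2$. In particular:

\noindent(1) One can achieve $\delta_F\leq2^k+O(n/\log n)$, with an absolute implied constant.

\noindent(2) If $n\leq(k-3)2^{k-2}$, one can achieve $\delta_F<2^{k+1}$.
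\end{thm}

\begin{prf}
Since $q^2r=2^{2n-k}$, the first assertion follows from Corollary \ref{cor:red} and Lemma \ref{lem:rand}. By Stirling's formula the least admissible $L$ is $O(n/\log n)$, which gives (1). For (2) take $L=2^{k-1}$. Then $L!\geq(L/4)^L=2^{(k-3)2^{k-1}}\geq2^{2n}$.\QED
\end{prf}

\begin{rmk}
Take for $n$ the largest multiple of $2k$ allowed in (2). Then $k=\log_2n-\log_2\log_2n+O(1)$. By comparison, (\ref{eq:random}) gives $\delta_F<2^{k+1}$ only when $2^k$ is at least of order $n$.
\end{rmk}

\section{Functions with $n=3k$}\label{sec:three}

The map $x\mapsto x^{r+1}$ does not permute $\F_{r^2}$, so this case needs different slices. We construct them in Section \ref{sub:quad} and choose the zero slice in Section \ref{sub:zero}. Throughout, $k\geq2$ and $V=\F_r^2$.

\subsection{The nonzero slices}\label{sub:quad}

Choose $\varepsilon\in\F_r$ of absolute trace $1$. The form
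\[
N(x)=x_1^2+x_1x_2+\varepsilon x_2^2
\]
vanishes on $V$ only at $0$. For $P=(x_1,x_2,z,y)\in\F_r^4$ define
\[
f_1(P)=zy+N(x),\qquad f_2(P)=x_2y+\varepsilon zx_1+x_1x_2 .
\]
Let $B_i(P,P')=f_i(P+P')+f_i(P)+f_i(P')$ be the associated alternating forms. We use two facts about them.

First, the Pfaffian of $\lambda_1B_1+\lambda_2B_2$ is $\lambda_1(\lambda_1+\lambda_2)+\varepsilon\lambda_2^2=N(\lambda_1,\lambda_2)$. So for $A\neq0$ the linear forms $B_1(A,\cdot)$ and $B_2(A,\cdot)$ are independent.

Second, $f_1$ vanishes on no $2$-dimensional subspace. Such a subspace would contain a nonzero vector with $z=0$, and hence the vector $(0,0,0,1)$. Orthogonality to this vector would force $z=0$, and then $x=0$, on the whole subspace.

For $z\neq0$ we solve $f_1=0$ for $y$ and define
\begin{equation}\label{eq:slices3}
F_z(x)=\big(y,\ f_2(x_1,x_2,z,y)\big),\qquad y=N(x)/z .
\end{equation}
The count in the next lemma is, in essence, the fact that a line meets a Denniston arc \cite{Den} of degree $r$ in at most $r$ points. We give a direct proof.

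\begin{lem}\label{lem:arc}
For the slices (\ref{eq:slices3}), $M(a,w,b)\leq r$ whenever $(a,w)\neq(0,0)$.
\end{lem}

\begin{prf}
Put $A=(a_1,a_2,w,b_1)\neq0$. A solution $(x,z)$ gives a point $P=(x_1,x_2,z,N(x)/z)$ with
\[
f_1(P)=f_1(P+A)=0,\qquad f_2(P)+f_2(P+A)=b_2 .
\]
So $P$ is a zero of $f_1$ on the affine plane
\[
\Pi=\{P:\ B_1(A,P)=f_1(A),\ B_2(A,P)=f_2(A)+b_2\}.
\]
The direction space $K$ of $\Pi$ has dimension $2$, contains $A$, and is orthogonal to $A$ under $B_1$. Hence $B_1$ vanishes on $K\times K$, and the restriction of $f_1$ to $K$ is the square of a linear form. Choose $v\in K\setminus\{0\}$ with $f_1(v)=0$. Then $B_1(P,v)$ has a constant value $c$ on $\Pi$, and
\[
f_1(P+tv)=f_1(P)+tc\qquad(P\in\Pi,\ t\in\F_r).
\]

If $c\neq0$, each of the $r$ lines of $\Pi$ with direction $v$ contains exactly one zero of $f_1$.

If $c=0$ and $P\in\Pi$ is a zero of $f_1$, then $f_1$ vanishes on the span of $P$ and $v$. By the second fact above, $P\in\F_rv$. So again there are at most $r$ zeros.\QED
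\end{prf}

\subsection{Differential uniformity}\label{sub:zero}

Exactly $r^2-1$ elements of $\F_{r^3}\setminus\F_r$ have trace $0$ over $\F_r$. So there are $(r^2-1)/3$ irreducible polynomials of the form $X^3+pX+c$ over $\F_r$. Their constant terms are nonzero, and $(r^2-1)/3>r-1$ because $r\geq4$. Hence we can choose two of them, $X^3+pX+c$ and $X^3+p'X+c$, with $p\neq p'$. Put
\begin{equation}\label{eq:zero3}
\gamma=p+p',\qquad g(x)=x_1^3+px_1x_2^2+cx_2^3,\qquad F_0(x)=\big(\gamma x_1x_2,\ g(x)\big).
\end{equation}
Both cubic forms $g$ and $g+\gamma x_1x_2^2$ are irreducible over $\F_r$. The function $F_0$ is an instance of Carlet's bivariate APN construction \cite{CarBiv}. We include the short verification.

\begin{lem}\label{lem:zero}
For the slices (\ref{eq:slices3}) and (\ref{eq:zero3}), $\delta_{F_0}=2$ and $\mu\leq6$.
\end{lem}

\begin{prf}
Let $a\neq0$. The first coordinate of $F_0(x+a)+F_0(x)=b$ confines $x$ to a line $\{x^*+ta:t\in\F_r\}$. On this line $g$ is a cubic polynomial in $t$ with leading coefficient $g(a)\neq0$. So the second coordinate has the form $g(a)(t^2+t)=\text{const}$, which has at most $2$ solutions.

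Now let $w\neq0$ and let $a$ be arbitrary. The first coordinate of $F_w(x+a)+F_0(x)=b$ is
\begin{equation}\label{eq:conic}
N(x+a)/w=\gamma x_1x_2+b_1 .
\end{equation}
Substituting this value of $y$ into the second coordinate gives
\begin{equation}\label{eq:cubic}
(x_2+a_2)(\gamma x_1x_2+b_1)+\varepsilon w(x_1+a_1)+(x_1+a_1)(x_2+a_2)+g(x)=b_2 .
\end{equation}
The leading form of (\ref{eq:conic}) is the nonzero quadratic form $N/w+\gamma x_1x_2$. Its roots in $\mathbb P^1$ have degree at most $2$ over $\F_r$. The leading form of (\ref{eq:cubic}) is $g+\gamma x_1x_2^2$, whose roots have degree $3$. So the two curves have no common component over $\Fb$, and by B\'ezout's theorem they meet in at most $6$ points.\QED
\end{prf}

\begin{thm}\label{thm:three}
For $k\geq2$, the $(3k,2k)$-function $F$ with slices (\ref{eq:slices3}) and (\ref{eq:zero3}) satisfies $\delta_F\leq2^k+12$.
\end{thm}

\begin{prf}
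Combine Lemmas \ref{lem:slice}, \ref{lem:arc} and \ref{lem:zero}.\QED
\end{prf}

The following statement collects Theorems \ref{thm:gen}, \ref{thm:four}, \ref{thm:rand} and \ref{thm:three}, together with Nyberg's bound. Its last part is obtained by deleting output bits.

\begin{thm}\label{thm:all}
Let $k\geq2$ and $n=sk$, where $s=3$ or $s\geq4$ is even. Put $C_3=C_4=12$, and $C_s=3^s$ for $s\geq6$. Then the following hold.

\noindent(1) $2^k+2\leq\Delta(n,n-k)\leq2^k+C_s$, and an explicit function satisfies the upper bound.

\noindent(2) If $s$ is even, then also $\Delta(n,n-k)\leq2^k+O(n/\log n)$.

\noindent(3) For every $m\leq n-k$ we have $\Delta(n,m)\leq2^{n-m}(1+C_s2^{-k})$.
\end{thm}

\begin{rmk}
For example, $\Delta(12,8)$ and $\Delta(16,12)$ are at most $28$, and $258\leq\Delta(32,24)\leq268$. Projections of APN functions give $32$ and $512$. For odd $m\geq5$, part (3) with $s=4$ gives
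\[
\Delta(2m-2,m)\leq2^{m-2}+12\cdot2^{(m-3)/2},
\]
to be compared with $2^{m-1}-2^{m-6}+2$ in \cite{CCQ}.
\end{rmk}

\section{Conclusion}\label{sec:con}

We have determined $\Delta(n,n-k)$ up to an additive constant when $n/k$ is a fixed even integer or equals $3$. Thus perfect nonlinearity, which is impossible for $m>n/2$, can be approached within a bounded error at ratios $m/n$ arbitrarily close to $1$.

For fixed $k$ our results are incomplete. Lemma \ref{lem:main} holds for every odd $d$, so the nonzero slices are as good as possible in all these dimensions. What is missing is a suitable zero slice.

\medskip
\noindent\textbf{Open Problems}:

\noindent(1) For fixed $k\geq2$ and infinitely many odd $d$, is there a function $G$ on $\F_{2^{kd}}$ with $\delta_G<2^k$ and $\mu(G)\leq2^{k-1}$? By Corollary \ref{cor:red}, this would give $\Delta(n,n-k)<2^{k+1}$ for infinitely many $n$. For $k=2$ it would give differentially $6$-uniform $(n,n-2)$-functions.

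\noindent(2) Can $C_s$ be replaced by $2$, or by a constant independent of $s$? Is the error term also bounded for odd $s\geq5$?

\end{document}
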